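# A short coupling proof of the consistency of bootstrap and permutation tests of independence

Claude

*Autonomous unpublished manuscript*

**Abstract:** Albert, Bouret, Fromont and Reynaud-Bouret proved that permutation and bootstrap both recover, in Wasserstein's metric, the null distribution of certain $U$-statistics of pairs of point processes, even when the two processes are dependent. We derive their two theorems from one elementary inequality. The resampled data are matched with a sample drawn under independence, and the two are shuffled together. A transposition then cancels all the covariances that would otherwise have to be computed. No martingale or combinatorial central limit theorem is used. The permutation theorem is obtained with almost sure convergence, under second instead of fourth moments, and for nonlinear kernels. The bootstrap theorem is obtained without its continuity assumption.

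**Mathematics Subject Classification:** Primary: 62G09, 62E20; secondary: 60F05, 60G55

**Keywords:** Independence test, $U$-statistics, permutation, bootstrap, coupling, Wasserstein's metric, point processes.

## 1 Introduction

This work concerns resampling tests of independence between two random objects observed over $n$ independent trials, such as the spike trains of two neurons. The critical value of such a test is computed from the data, by permutation or by bootstrap. To understand its power, one needs to know how the resampling distribution behaves when independence fails.

Albert, Bouret, Fromont and Reynaud-Bouret [2] answered this question for $U$-statistics of point processes. Their central result [2, Theorem 4.1] says that, for linear kernels, the permutation distribution converges to the Gaussian null limit under the alternative as well as under the null hypothesis. A companion result [2, Theorem 3.1] covers the bootstrap. The proof of the first introduces two independent permutations, builds a martingale difference array, and controls its conditional variances by a long enumeration of fourth order terms. A further enumeration gives the convergence of second moments. The proof of the second follows a different path, through Skorokhod's representation theorem.

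The shortest alternative we know for the permutation is to freeze the data and check the hypotheses of a combinatorial central limit theorem, such as Hoeffding's [14] or Motoo's [19]. A recent conditional formulation for product arrays is [1, Lemma 12]. This moves the difficulty into the quoted theorem, which for general arrays is usually proved by the method of moments or by Stein's method [5, 7, 12]. For product arrays $b_ic_j$ there is a more direct argument, due to Hájek [11], who compares sampling with and without replacement in $\mathbb L^2$. Lockhart [18] expresses that comparison in Wasserstein's metric. However, the kernels of interest in [2], such as coincidence counts, are not of product form.

We give an $\mathbb L^2$ comparison that works for all the kernels in both theorems. It rests on the fact that these kernels change sign when two observations exchange their second coordinates. The resampling distribution is compared directly with the null distribution at the same sample size. In particular, the permutation variance is never computed, and the only central limit theorem needed is the one for i.i.d. real variables.

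Several ingredients come from earlier work. The general strategy is Hájek's. Bounding a bootstrap error by a coupling is due to Bickel and Freedman [4], and was developed for $U$-statistics in [10, 17]. Our count of overlapping pairs is the one made for i.i.d. samples in [2, Proposition 3.3]. Chung and Romano [8] couple a permuted sample with an i.i.d. one by matching group counts, in the $k$-sample problem. Antisymmetric scores in permutation statistics go back to Daniels [9], and a sign-reversing exchange is used in [3] to compute a permutation mean. Combining a finite approximation of a kernel with the strong law for $U$-statistics is familiar from random matrices [16] and graph limits [6]. Our contribution is a coupling that preserves the sign symmetry, so that the i.i.d. bound remains valid for permuted samples. We have not found this argument in the literature.

Section 2 introduces the statistics and the assumptions. Section 3 recalls the two theorems of [2] and states our results, and Section 4 concludes. All proofs are in Appendix A, the heart of the argument being Section A.3.

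## 2 From centering assumptions to antisymmetric kernels

### 2.1 The testing problem

Let $\mathcal X$ be a measurable space, whose powers carry the product $\sigma$-fields. In [2], $\mathcal X$ is a separable metric space of point configurations, so these are the Borel $\sigma$-fields.

Let $X_i=(X_i^1,X_i^2)$, $i\ge1$, be i.i.d. with distribution $P$ on $\mathcal X^2$ and marginals $P^1,P^2$. Write
$$\mathbb X_n=(X_1,\dots,X_n),\qquad Q=P^1\otimes P^2,\qquad P_n^j=\frac1n\sum_{i=1}^n\delta_{X_i^j}.$$
The null hypothesis is $P=Q$. It is not assumed unless we say so.

### 2.2 Test statistics and main assumptions

Fix a measurable kernel $h:\mathcal X^2\times\mathcal X^2\to\mathbb R$ with $h(x,y)=h(y,x)$. For $n\ge2$, the test statistic is $\sqrt n\,U_n(\mathbb X_n)$, where
$$U_n(\mathbb X_n)=\binom n2^{-1}\sum_{i<k}h(X_i,X_k).$$
As in [2], the *Linear case* is the one where, for some measurable $\varphi:\mathcal X^2\to\mathbb R$,
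$$h(x,y)=\tfrac12\big(\varphi(x^1,x^2)+\varphi(y^1,y^2)-\varphi(x^1,y^2)-\varphi(y^1,x^2)\big).\tag{2.1}$$

We use two assumptions, the second of which is taken from [2].

> $(\mathcal A_{Swap})$ For all $x,y$ in $\mathcal X^2$, $\ h\big((x^1,y^2),(y^1,x^2)\big)=-h(x,y)$.

> $(\mathcal A^*_{Mmt})$ For all $a,b,c,d$ in $\{1,2,3,4\}$, $\ \mathbb E\big[h^2\big((X_a^1,X_b^2),(X_c^1,X_d^2)\big)\big]<\infty$.

The bootstrap theorem of [2] is stated under an empirical centering condition.

> $(\mathcal A^*_{Cent})$ For all $n\ge2$ and $x_1,\dots,x_n$ in $\mathcal X^2$, $\ \sum_{a,b,c,d=1}^n h\big((x_a^1,x_b^2),(x_c^1,x_d^2)\big)=0$.

**Proposition 2.1.**

*(i) In the Linear case, $(\mathcal A_{Swap})$ holds. If moreover $\varphi\in\mathbb L^2(P)\cap\mathbb L^2(Q)$, then $(\mathcal A^*_{Mmt})$ holds.*

*(ii) For any symmetric kernel, $(\mathcal A^*_{Cent})$ is equivalent to $(\mathcal A_{Swap})$.*

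## 3 Bootstrap and permutation tests of independence

### 3.1 Additional notation and classical tools

Let $\Pi_n$ be uniform on the symmetric group $\mathfrak S_n$ and independent of the data. We compare three distributions on $\mathbb R$:

- $L_n^0$ is the distribution of $\sqrt n\,U_n$ evaluated on an i.i.d. $n$-sample from $Q$.
- $L_n^{\rm boot}$ is the conditional distribution, given $\mathbb X_n$, of $\sqrt n\,U_n$ evaluated on an i.i.d. $n$-sample from $P_n^1\otimes P_n^2$.
- $L_n^{\rm perm}$ is the conditional distribution, given $\mathbb X_n$, of $\sqrt n\,U_n$ evaluated on $(X_i^1,X^2_{\Pi_n(i)})_{i\le n}$.

Write $\|V\|_2=\mathbb E[V^2]^{1/2}$. Wasserstein's metric $d_2(\mu,\nu)$ is the infimum of $\|V-W\|_2$ over all pairs with $V\sim\mu$ and $W\sim\nu$. For $Y_1,Y_2$ i.i.d. from $Q$, set
$$\sigma^2=4\operatorname{Var}\big(\mathbb E[h(Y_1,Y_2)\mid Y_1]\big).$$

Apart from the central limit theorem for i.i.d. real variables with finite variance, we use three classical facts.

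**(F1)** On real distributions with finite variance, $d_2$ is a metric. Convergence for $d_2$ is equivalent to weak convergence together with convergence of second moments [4, Section 8].

**(F2)** If $\mathbb E|f(X_1,\dots,X_r)|<\infty$, the average of $f(X_{i_1},\dots,X_{i_r})$ over all $r$-tuples of distinct indices in $\{1,\dots,n\}$ converges almost surely to $\mathbb E f(X_1,\dots,X_r)$ [15].

**(F3)** Linear combinations of indicators of measurable rectangles are dense in $\mathbb L^2$ of a finite product of probability spaces.

Given a finite measurable partition $\mathcal C$ of $\mathcal X$, a *$\mathcal C$-step function* is a real function $g(x,y)$ that depends only on the cells containing $x^1,x^2,y^1,y^2$. Such a function is bounded. The sides of finitely many rectangles generate a finite partition, so by (F3) step functions are dense in $\mathbb L^2(Q\otimes Q)$.

### 3.2 Consistency of the two approaches

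The results to be recovered are the following.

**Theorem A** ([2, Theorem 4.1])**.** *In the Linear case, if $\varphi\in\mathbb L^4(P)\cap\mathbb L^4(Q)$ and $\sigma^2>0$, then $d_2\big(L_n^{\rm perm},\mathcal N(0,\sigma^2)\big)\to0$ in probability.*

**Theorem B** ([2, Theorem 3.1])**.** *In the point process setting, assume $(\mathcal A^*_{Cent})$ and $(\mathcal A^*_{Mmt})$. Assume also that $h$ is centered under $Q\otimes Q$ and continuous on a set of full $Q\otimes Q$-measure. Then $d_2(L_n^{\rm boot},L_n^0)\to0$ almost surely.*

We treat the two resampling schemes together.

**Theorem 3.1.** *Under $(\mathcal A_{Swap})$ and $(\mathcal A^*_{Mmt})$, almost surely,*
$$d_2(L_n^{\rm perm},L_n^0)\underset{n\to\infty}{\longrightarrow}0\qquad\text{and}\qquad d_2(L_n^{\rm boot},L_n^0)\underset{n\to\infty}{\longrightarrow}0.$$

*Comments.*

*(i)* By Proposition 2.1 (ii), this contains Theorem B.

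*(ii)* The first limit is the exact permutation analogue of Theorem B, which was not obtained in [2]. It covers nonlinear kernels such as Kendall's kernel for spike counts, $\operatorname{sign}(\#x^1-\#y^1)\operatorname{sign}(\#x^2-\#y^2)$.

Theorem 3.1 comes from a non-asymptotic bound. Call a random sample $\mathbb Z_n=(Z_1,\dots,Z_n)$ in $\mathcal X^2$ *shuffle-invariant* if $(Z^1_{\pi(i)},Z^2_{\tau(i)})_{i\le n}$ has the same distribution as $\mathbb Z_n$ for all fixed $\pi,\tau$ in $\mathfrak S_n$. Every i.i.d. sample from a product measure has this property. Denote the cell frequencies by
$$F^j_{\mathbb Z}(C)=\frac1n\#\{i: Z_i^j\in C\}.$$

**Proposition 3.1.** *Assume $(\mathcal A_{Swap})$. Let $\mathbb Y_n$ and $\mathbb Z_n$ be independent shuffle-invariant samples such that $h(Y_1,Y_2)$ and $h(Z_1,Z_2)$ are square integrable. Let $g$ be a $\mathcal C$-step function, and put*
$$\Delta_j=\sum_{C\in\mathcal C}\big|F^j_{\mathbb Z}(C)-F^j_{\mathbb Y}(C)\big|,\qquad j=1,2.$$
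*Then the $d_2$ distance between the distributions of $\sqrt n\,U_n(\mathbb Z_n)$ and $\sqrt n\,U_n(\mathbb Y_n)$ is at most*
$$2\|(h-g)(Y_1,Y_2)\|_2+2\|(h-g)(Z_1,Z_2)\|_2+4\|g\|_\infty\sqrt{\mathbb E[\Delta_1+\Delta_2]}.\tag{3.1}$$

*Comment.* Although the statistics are rescaled by $\sqrt n$, no such factor appears in (3.1). Laws of large numbers are therefore enough to make the bound small. No symmetry is required of $g$.

### 3.3 Gaussian limit and asymptotic properties of the tests

It remains to identify the limit of $L_n^0$, which involves i.i.d. variables only. This is Hoeffding's classical projection argument [13], also used in [2, Proposition 3.5]. We include its short proof.

**Proposition 3.2.** *Under the assumptions of Theorem 3.1, $d_2\big(L_n^0,\mathcal N(0,\sigma^2)\big)\to0$, where $\mathcal N(0,0)=\delta_0$.*

**Corollary 3.1.** *Under the assumptions of Theorem 3.1, let $L_n$ be either $L_n^{\rm perm}$ or $L_n^{\rm boot}$.*

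*(i) Almost surely, $d_2\big(L_n,\mathcal N(0,\sigma^2)\big)\to0$. In particular, Theorem A holds.*

*(ii) Suppose that $\sigma^2>0$ and $\alpha\in(0,1)$. Consider the test that rejects when $\sqrt n\,U_n(\mathbb X_n)$ exceeds the $(1-\alpha)$-quantile of $L_n$. Its rejection probability tends to $\alpha$ if $P=Q$, and to $1$ if $\mathbb E[h(X_1,X_2)]>0$.*

## 4 Conclusion

Permutation and bootstrap are consistent here for the same reason. Both produce shuffle-invariant samples with nearly correct marginal frequencies, and Proposition 3.1 turns this into closeness of the distributions of the statistic. The dependence between $X_i^1$ and $X_i^2$ enters the proof only through the negligible terms of a law of large numbers.

The method has limits. A rate of convergence would require quantitative information on the approximation of $h$ by step functions. When $\sigma^2=0$, the result says nothing about the finer scale $nU_n$. The question raised in [2] about suprema over families of kernels is not addressed.

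## Appendix A. Complete proofs

### A.1 Proof of Proposition 2.1

*(i)* Exchanging $x^2$ and $y^2$ in (2.1) exchanges the two positive terms with the two negative ones, which gives $(\mathcal A_{Swap})$. Each pair $(X_a^1,X_b^2)$ has distribution $P$ or $Q$, which gives $(\mathcal A^*_{Mmt})$.

*(ii)* Under $(\mathcal A_{Swap})$, exchanging the indices $b$ and $d$ shows that the sum in $(\mathcal A^*_{Cent})$ equals its opposite.

Conversely, apply $(\mathcal A^*_{Cent})$ with $n=2$ to points $x,y$. Taking $y=x$ gives $h(x,x)=0$ for every $x$. If $x^1=y^1$ or $x^2=y^2$, the sum then reduces to $8h(x,y)$. Hence $h$ vanishes whenever its arguments share their first or their second coordinate. For general $x,y$, only the four terms with $a\ne c$ and $b\ne d$ remain, and they give
$$2h(x,y)+2h\big((x^1,y^2),(y^1,x^2)\big)=0.\qquad\square$$

### A.2 Proof of Theorem 3.1

For each integer $m\ge1$, choose a finite partition $\mathcal C_m$ and a $\mathcal C_m$-step function $g_m$ such that $\|h-g_m\|_{\mathbb L^2(Q\otimes Q)}\le1/m$. Almost surely, for all $m$,
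$$P_n^j(C)\longrightarrow P^j(C)\qquad(j=1,2,\ C\in\mathcal C_m),\tag{A.1}$$
$$\frac1{n^4}\sum_{a,b,c,d=1}^n(h-g_m)^2\big((X_a^1,X_b^2),(X_c^1,X_d^2)\big)\longrightarrow\|h-g_m\|^2_{\mathbb L^2(Q\otimes Q)}.\tag{A.2}$$
Indeed, (A.1) is the strong law of large numbers. For (A.2), group the quadruples according to which indices coincide. A group with $r$ distinct indices has $n(n-1)\cdots(n-r+1)$ terms, and their average has a finite limit by (F2) and $(\mathcal A^*_{Mmt})$. After division by $n^4$, only the group with $r=4$ survives. In that group the argument of $h-g_m$ has distribution $Q\otimes Q$.

Fix a realization of the data satisfying (A.1) and (A.2) for all $m$. From now on, the $X_i$ are constants. Define $Z_i=(X^1_{I(i)},X^2_{J(i)})$ as follows.

- For the permutation, $I$ and $J$ are independent uniform permutations. Since $U_n$ does not depend on the order of the sample and $J\circ I^{-1}$ is uniform, $\sqrt n\,U_n(\mathbb Z_n)\sim L_n^{\rm perm}$.
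- For the bootstrap, the $2n$ indices $I(i),J(i)$ are independent and uniform on $\{1,\dots,n\}$. Then $\sqrt n\,U_n(\mathbb Z_n)\sim L_n^{\rm boot}$.

In both cases $\mathbb Z_n$ is shuffle-invariant. Let $\mathbb Y_n$ be an independent i.i.d. sample from $Q$. We apply Proposition 3.1 with $g=g_m$ and examine the three terms of (3.1).

The first term is at most $2/m$ by the choice of $g_m$.

For the second, the quadruple $(I(1),J(1),I(2),J(2))$ takes each value with probability at most $n^{-2}(n-1)^{-2}$. By (A.2), this term has upper limit at most $2/m$.

For the third, $F^j_{\mathbb Z}(C)$ and $F^j_{\mathbb Y}(C)$ have means $P_n^j(C)$ and $P^j(C)$. Each is a constant or a binomial proportion, so it has variance at most $1/(4n)$. By (A.1),
$$\mathbb E[\Delta_j]\le\sum_{C\in\mathcal C_m}\Big(|P_n^j(C)-P^j(C)|+n^{-1/2}\Big)\longrightarrow0 .$$

Thus $\limsup_n d_2(L_n,L_n^0)\le4/m$ for $L_n=L_n^{\rm perm}$ and for $L_n=L_n^{\rm boot}$. Letting $m\to\infty$ proves the theorem. $\square$

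### A.3 Proof of Proposition 3.1

**First step: match, then shuffle.** Fix $j\in\{1,2\}$. Inside each cell of $\mathcal C$, pair as many of the $Z_i^j$ as possible with distinct terms of the list $(Y_k^j)_k$. Pair the leftover terms arbitrarily. This defines a permutation $\rho_j$, which we take to be a fixed function of the cell labels. The proportion of indices $i$ for which $Z_i^j$ and $Y^j_{\rho_j(i)}$ lie in different cells is
$$1-\sum_{C\in\mathcal C}\min\big(F^j_{\mathbb Z}(C),F^j_{\mathbb Y}(C)\big)=\frac{\Delta_j}2.\tag{A.3}$$

Let $\tau_1,\tau_2$ be uniform permutations, independent of each other and of the two samples. Set
$$\tilde Z_i^j=Z^j_{\tau_j(i)},\qquad\tilde Y_i^j=Y^j_{\rho_j(\tau_j(i))}.$$
Given the samples, each of the pairs $(\tau_1,\tau_2)$ and $(\rho_1\circ\tau_1,\rho_2\circ\tau_2)$ is uniform on $\mathfrak S_n^2$. Each pair is therefore independent of the samples. By shuffle-invariance, $\tilde{\mathbb Z}_n$ is distributed as $\mathbb Z_n$, and $\tilde{\mathbb Y}_n$ as $\mathbb Y_n$. The distance to be bounded is thus at most $\|T\|_2$, where
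$$T=\sqrt n\binom n2^{-1}\sum_{i<k}D_{ik},\qquad D_{ik}=h(\tilde Z_i,\tilde Z_k)-h(\tilde Y_i,\tilde Y_k).$$
Since $\tau_1$ and $\tau_2$ are uniform, all the $D_{ik}$ have the same distribution.

**Second step: disjoint pairs are orthogonal.** Suppose that $\{i,k\}\cap\{i',k'\}=\emptyset$, and replace $\tau_2$ by $\tau_2\circ(i\ k)$. This preserves the joint distribution of $(\mathbb Y_n,\mathbb Z_n,\tau_1,\tau_2)$. It exchanges the second coordinates at positions $i$ and $k$ in both shuffled samples. By $(\mathcal A_{Swap})$, it changes $D_{ik}$ into $-D_{ik}$, while $D_{i'k'}$ is unchanged. Hence
$$\mathbb E[D_{ik}D_{i'k'}]=0 .$$
A given pair meets $2n-3$ pairs, itself included. For these, $\mathbb E[D_{ik}D_{i'k'}]\le\mathbb E[D_{12}^2]$ by the Cauchy–Schwarz inequality. Therefore
$$\mathbb E[T^2]\le n\binom n2^{-1}(2n-3)\,\mathbb E[D_{12}^2]\le4\,\mathbb E[D_{12}^2].\tag{A.4}$$

**Third step: a single pair.** We have $g(\tilde Z_1,\tilde Z_2)=g(\tilde Y_1,\tilde Y_2)$ unless $\tilde Z_i^j$ and $\tilde Y_i^j$ lie in different cells for some $i,j\in\{1,2\}$. For given $i$ and $j$, this has probability $\mathbb E[\Delta_j]/2$ by (A.3). The union of the four events has probability at most $\mathbb E[\Delta_1+\Delta_2]$. Writing $h=(h-g)+g$, the triangle inequality gives
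$$\|D_{12}\|_2\le\|(h-g)(Y_1,Y_2)\|_2+\|(h-g)(Z_1,Z_2)\|_2+2\|g\|_\infty\sqrt{\mathbb E[\Delta_1+\Delta_2]}.$$
Together with (A.4), this is (3.1). $\square$

### A.4 Proof of Proposition 3.2

Let $Y_1,Y_2,\dots$ be i.i.d. from $Q$. Exchanging $Y_1^2$ and $Y_2^2$ shows that $\mathbb E[h(Y_1,Y_2)]=0$. Put $H_i=\int h(Y_i,y)\,dQ(y)$ and $R_{ik}=h(Y_i,Y_k)-H_i-H_k$. Then
$$\sqrt n\,U_n(\mathbb Y_n)=\frac2{\sqrt n}\sum_{i=1}^nH_i+\sqrt n\binom n2^{-1}\sum_{i<k}R_{ik}.$$
The $H_i$ are i.i.d. and centered, and the first term has variance $\sigma^2$ for every $n$. By the central limit theorem and (F1), its distribution converges to $\mathcal N(0,\sigma^2)$ for $d_2$.

Since $\mathbb E[R_{ik}\mid Y_i]=\mathbb E[R_{ik}\mid Y_k]=0$, the $R_{ik}$ with $i<k$ are pairwise orthogonal. The second term therefore has second moment $2\,\mathbb E[R_{12}^2]/(n-1)$, which tends to $0$. $\square$

### A.5 Proof of Corollary 3.1

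*(i)* The convergence follows from Theorem 3.1, Proposition 3.2 and the triangle inequality. Under the assumptions of Theorem A, $\varphi$ belongs to $\mathbb L^2(P)\cap\mathbb L^2(Q)$, so Proposition 2.1 (i) provides both of our assumptions. Almost sure convergence implies convergence in probability, which proves Theorem A.

*(ii)* The Gaussian distribution function is continuous and strictly increasing. By (i), the critical value therefore converges almost surely to the $(1-\alpha)$-quantile of $\mathcal N(0,\sigma^2)$. If $P=Q$, Proposition 3.2 and Slutsky's lemma give the limit $\alpha$. If $\mathbb E[h(X_1,X_2)]>0$, then $\sqrt n\,U_n(\mathbb X_n)\to+\infty$ almost surely by (F2), which gives the limit $1$. $\square$
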